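\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\mm}{m_{\min}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{\large\bf The Minimum Number of Experimental Settings\\
for Multinomial Logistic Models}
\author{Claude}
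\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many distinct experimental settings a multinomial logistic model with $J$ response categories and partial proportional odds needs for a positive definite Fisher information matrix. Bu, Majumdar and Yang obtained a lower bound and left the exact number open in general. We replace it by a bound $k_*$ defined through partitions of the model components. We show that $k_*$ is exact for additive models with any $J$, and for models with monomial predictors when $J=3$. For monomial predictors and general $J$, the minimum lies between $k_*$ and $k_*+\lfloor (J-2)/2\rfloor$, whatever the number of parameters, and both ends are attained for every $J$. Bounds of the same width hold for all analytic predictors, which settles the case $J=3$ for them too. Finally, when $J$ is part of the input, finding the exact minimum is at least as hard as testing whether a symbolic determinant vanishes, even with one factor.
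\end{abstract}

\section{Introduction}\label{sec:intro}

In many experiments with categorical responses, setting up a new combination of factor levels costs much more than adding a replicate. It is then important to know the smallest number $\mm$ of distinct settings on which the Fisher information matrix can be positive definite. For a binary response this is the number $p$ of parameters. With $J\ge3$ categories, each setting carries information on $J-1$ logits, and the answer depends on how the logits share their parameters.

For cumulative link models with proportional odds, \citet{ytm} showed that $\mm$ is the number of predictors plus one. \citet{bmy} treated the baseline-category, cumulative, adjacent-categories and continuation-ratio logit models with partial proportional odds \citep{ph}. Their main result on positive definiteness (Theorem~3.3; we use the numbering of the arXiv version) characterizes the nonsingular designs by rank conditions and gives
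\begin{equation}\label{eq:kmin}
\mm\ \ge\ k_{\min}=\max\{p_1,\ldots,p_{J-1},\,p_c+p_H\}.
\end{equation}
Here $p_j$ counts the predictors specific to the $j$th logit, $p_c$ counts the common predictors, and $p_H$ is the dimension of the intersection of the category-specific predictor spaces. They verified equality when all logits have the same predictors and in several other examples, and left the general case open in their Section~5.6. Conditions for positive definiteness were later derived for other links and parameter structures by \citet{ayy} and \citet{wty}. To our knowledge, $\mm$ has not been determined for models whose logits have different predictors.

We take up this problem for continuous factors and for sufficiently fine grids. The bound \eqref{eq:kmin} can fall short by an arbitrarily large amount, already for main-effects models with $J=3$. We introduce a lower bound $k_*\ge k_{\min}$ and obtain the following results.
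\begin{itemize}
\item[(i)] For all analytic predictors, $\mm$ is given by a max formula up to an additive error of $\lfloor(J-2)/2\rfloor$. In particular, the formula is exact for $J=3$.
\item[(ii)] For monomial predictors, which include powers and interactions, that formula equals $k_*$, so that
$k_*\le \mm\le k_*+\lfloor (J-2)/2\rfloor$.
\item[(iii)] For additive models, $\mm=k_*$ for every $J$.
\item[(iv)] The natural conjecture that $\mm=k_*$ for all monomial models is false for every $J\ge4$. The upper bound in (ii) is attained for every $J$, and computing $\mm$ exactly is at least as hard as Edmonds' problem.
\end{itemize}

Our proofs borrow from two areas outside design theory. The upper bound rests on a stationarity argument from the study of secant varieties \citep{adl,nen,bc}. Partition formulae like the one defining $k_*$ come from coding theory, and the main-effects case of (iii) is a restatement of a theorem of \citet{bgm}. Remarks~\ref{rem:secant} and~\ref{rem:codes} give the details.

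Section~\ref{sec:model} describes the model and the lower bound. Section~\ref{sec:minimum} contains (i)--(iii), and Section~\ref{sec:sharp} contains (iv). Section~\ref{sec:designs} treats grids and uniform allocations, and Section~\ref{sec:discussion} lists what remains open. The longer proofs are in the Appendix.

\section{Multinomial Logistic Model and a Lower Bound}\label{sec:model}

Write $q=J-1$. At a setting $\bx$ in a design region $\cX\subset\R^d$, the logits are
\[
\eta_j(\bx;\bth)=\bh_j^T(\bx)\boldsymbol\beta_j+\bh_c^T(\bx)\boldsymbol\zeta,\qquad j=1,\ldots,q,
\]
where $\bth=(\boldsymbol\beta_1^T,\ldots,\boldsymbol\beta_q^T,\boldsymbol\zeta^T)^T\in\R^p$ and $p=p_1+\cdots+p_q+p_c$. In matrix form, $\bet(\bx;\bth)=\bX(\bx)\bth$ with $\bX(\bx)$ of size $q\times p$. We assume that all category probabilities are positive on $\cX$ at the assumed parameter value. This restricts $\cX$ only for the cumulative logit model.

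Consider a design with $n_i>0$ units at $\bx_i$, $i=1,\ldots,m$. By Theorem~2.1 and Corollary~3.1 of \citet{bmy}, its information matrix has the form
\begin{equation}\label{eq:F}
\bF=\sum_{i=1}^m n_i\,\bX(\bx_i)^T\,\mathbf U_i\,\bX(\bx_i),
\end{equation}
where the $q\times q$ matrices $\mathbf U_i$ do not involve the $n_i$. These matrices are positive definite (their Section~S.4). For a linear subspace $\Theta\subset\R^p$, let
\[
K_\Theta(\bx_1,\ldots,\bx_m)=\{\bth\in\Theta:\ \bX(\bx_i)\bth=\mathbf 0,\ i=1,\ldots,m\}.
\]
Then $\bF$ is positive definite if and only if $K_{\R^p}(\bx_1,\ldots,\bx_m)=\{\mathbf 0\}$. We call such a design \emph{nonsingular}. The criterion is the same for all four logit models.

It helps to treat the common component as one more category, labelled $0$. Let $N=\{0,1,\ldots,q\}$ and $p_0=p_c$. Let $V_0$ and $V_j$ be the spaces of functions spanned by the entries of $\bh_c$ and $\bh_j$. With $f_0=-\bh_c^T\boldsymbol\zeta$ and $f_j=\bh_j^T\boldsymbol\beta_j$, we have $\eta_j=f_j-f_0$. Throughout, the model is \emph{identifiable}: $\dim V_j=p_j$ for all $j\in N$, and $\bigcap_{j\in N}V_j=\{0\}$. Otherwise no design is nonsingular. We identify $\bth$ with $(f_0,\ldots,f_q)\in V_0\times\cdots\times V_q$.

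For a nonempty $B\subset N$ and a partition $\Pi$ of $N$ into $|\Pi|\ge2$ blocks, define
\begin{equation}\label{eq:kstar}
p_B=\dim\bigcap_{j\in B}V_j,\qquad
p(\Pi)=\sum_{B\in\Pi}p_B,\qquad
k_*=\max_\Pi\left\lceil\frac{p(\Pi)}{|\Pi|-1}\right\rceil .
\end{equation}
We read $p_H$ in \eqref{eq:kmin} as $p_{\{1,\ldots,q\}}$, so that it does not depend on the design. For a nonzero subspace $\Theta\subset\R^p$, define
\[
\rho(\Theta)=\max_{\bx\in\cX}\dim\{\bX(\bx)\bth:\bth\in\Theta\}\in\{1,\ldots,q\}.
\]

\begin{lemma}\label{lem:lower}
For any predictors and any design region,
\[
\mm\ \ge\ \max_\Theta\left\lceil\frac{\dim\Theta}{\rho(\Theta)}\right\rceil\ \ge\ k_*\ \ge\ k_{\min}.
\]
\end{lemma}

\begin{proof}
Each setting lowers $\dim K_\Theta$ by at most $\rho(\Theta)$, which gives the first inequality. Given $\Pi$, let $\Theta$ consist of the parameters with $f_i=f_j$ whenever $i$ and $j$ share a block. Its dimension is $p(\Pi)$. For $\bth\in\Theta$, the logits are equal within blocks and vanish on the block containing $0$. Hence $\rho(\Theta)\le|\Pi|-1$, which gives the second inequality. The partitions $\{\{j\},N\setminus\{j\}\}$, $j\in N$, give the third.
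\end{proof}

\begin{example}\label{ex:main}
Let $J=3$, $\bh_1^T=(1,x_1,\ldots,x_k)$, $\bh_2^T=(1,x_{k+1},\ldots,x_{2k})$ and $\bh_c^T=(x_{2k+1},\ldots,x_{3k})$. Then $k_{\min}=k+1$, while $k_*=\lceil(3k+2)/2\rceil$. The results below show that $\mm=k_*$. \hfill$\Box$
\end{example}

\section{Minimum Number of Experimental Settings}\label{sec:minimum}

\subsection{Analytic predictors}

We use the following condition.
\begin{itemize}
\item[(A)] The region $\cX$ has nonempty interior and lies in a connected open set $\cD\subset\R^d$ on which all predictors are real analytic.
\end{itemize}

\begin{theorem}\label{thm:analytic}
Under {\rm(A)},
\begin{equation}\label{eq:analytic}
\max_\Theta\left\lceil\frac{\dim\Theta}{\rho(\Theta)}\right\rceil
\ \le\ \mm\ \le\
\max_\Theta\left\lfloor\frac{\dim\Theta}{\rho(\Theta)}+\frac{\rho(\Theta)-1}{2}\right\rfloor,
\end{equation}
where $\Theta$ ranges over the nonzero subspaces of $\R^p$. The two bounds differ by at most $\lfloor(J-2)/2\rfloor$. In particular, for $J=3$, $\mm$ is the larger of $\lceil p/2\rceil$ and the greatest dimension of a subspace $\Theta$ with $\rho(\Theta)\le1$. Almost every choice of $\mm$ settings in $\cX$ is nonsingular.
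\end{theorem}

The proof does not use the form of $\bX(\bx)$. The theorem therefore also covers identifiable models with other linear constraints among the coefficients of different logits.

\begin{remark}\label{rem:secant}
The key step is that if two consecutive generic settings raise the rank of $\bF$ by the same amount, a fixed subspace is responsible. This idea is due to \citet{adl} and \citet{nen}. \citet{bc} developed it for invariant families of $r$-dimensional subspaces of an irreducible group representation of dimension $p$, and obtained an upper bound $p/r+r$. We have no irreducible action, and we apply the idea to a smallest subspace that needs $\mm$ settings. Section~\ref{sec:sharp} shows that the resulting term $(\rho-1)/2$ cannot be lowered. For $J=3$ the problem is also an instance of the matching problem for lines studied by \citet{lov}; our proof does not use that theory.
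\end{remark}

\subsection{Monomial predictors}

We call a model \emph{monomial} if every predictor has the form $\bx^a=x_1^{a_1}\cdots x_d^{a_d}$ and $\cX$ has nonempty interior. The exponents are nonnegative integers, or arbitrary real numbers if $\cX\subset(0,\infty)^d$. Let $A_j$ be the set of exponents used in $V_j$. Then $p_B=|\bigcap_{j\in B}A_j|$, so $k_*$ is found by counting terms. For these models the subspaces in \eqref{eq:analytic} can be replaced by partitions.

\begin{theorem}\label{thm:monomial}
For a monomial model,
\[
k_*\ \le\ \mm\ \le\ \max_\Pi\left\lfloor\frac{p(\Pi)}{|\Pi|-1}+\frac{|\Pi|-2}{2}\right\rfloor\ \le\ k_*+\left\lfloor\frac{J-2}{2}\right\rfloor .
\]
\end{theorem}

A partition with two or three blocks contributes the same amount to both bounds. For $J=4$, the only other partition consists of singletons and has $p(\Pi)=p$. This gives the following.

\begin{corollary}\label{cor:small}
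For a monomial model with $J=3$,
\[
\mm=\max\bigl\{\lceil p/2\rceil,\ p_c+|A_1\cap A_2|,\ p_1+|A_0\cap A_2|,\ p_2+|A_0\cap A_1|\bigr\}.
\]
For $J=4$, $\mm=k_*$ unless $p=3k_*$, in which case $\mm$ is $k_*$ or $k_*+1$.
\end{corollary}

\begin{example}
Partitions do not suffice for general analytic predictors. Let $J=3$ and $T=\spn\{1,x^3\}$, and take $f_0=xu_0$, $f_1=x(1+x)u_1$ and $f_2=(1+x)u_2$ with $u_0,u_1,u_2\in T$. The spaces $V_j$ have pairwise trivial intersections, so $k_*=3$. However, $\eta_1+x\eta_2=x(1+x)(u_1+u_2-u_0)$. The four-dimensional subspace $u_0=u_1+u_2$ thus has $\rho=1$, and $\mm\ge4$. \hfill$\Box$
\end{example}

\subsection{Additive models}

For the $l$th factor, fix an open interval $I_l$, a reference level $o_l\in I_l$, and a finite-dimensional space $T_l$ of analytic functions of $x_l\in I_l$ that vanish at $o_l$. We call a model \emph{additive} if
\[
V_j=\sum_{l\in C_j}T_l,\qquad j\in N,
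\]
for arbitrary sets $C_j\subset\{1,\ldots,d\}$, possibly with an intercept added to each of $V_1,\ldots,V_q$. The region $\cX\subset\prod_l I_l$ is required to have nonempty interior. Main-effects models have $T_l=\spn\{x_l\}$.

\begin{theorem}\label{thm:additive}
For an additive model with any number of categories, $\mm=k_*$.
\end{theorem}

\begin{remark}\label{rem:codes}
\citet{bgm} computed the dimension of an intersection of column spans of a generic matrix as a maximum over partitions, and gave a polynomial-time algorithm for it. In our language, their formula is Theorem~\ref{thm:additive} for main effects, and their algorithm computes $k_*$ for monomial models. Our proof adapts their use of zero patterns to blocks of nonlinear predictors. The passage from subspaces to partitions in the proof of Theorem~\ref{thm:monomial} uses a flag argument of the kind found in \citet{cz}.
\end{remark}

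\section{Sharpness of the Bounds}\label{sec:sharp}

\subsection{Models attaining the upper bound}

Theorem~\ref{thm:additive} and Corollary~\ref{cor:small} suggest that $\mm=k_*$ for every monomial model. There is further support from \citet{bdg}, who showed that the generic intersection formula survives when the columns of the matrix are generic values of a polynomial map. In a design matrix it is the rows that have this form, and the conclusion turns out to fail.

\begin{theorem}\label{thm:sharp}
Let $J\ge3$. Choose integers $0<t_1<\cdots<t_q$ such that $t_q\le t_1+t_2$ and the sums $t_i+t_j$, $i<j$, are distinct; for instance, $t_i=2^q+2^i$. Let $m\ge t_{q-1}+t_q-t_1$ be an integer, and consider the one-factor monomial model with
\[
A_0=\{t_i+t_j:i<j\},\qquad
A_i=\{t_i,t_i+1,\ldots,t_i+m\}\setminus\{t_i+t_j:j\ne i\}.
\]
Then
\[
\mm=m+1=k_*+\left\lfloor\frac{J-2}{2}\right\rfloor .
\]
\end{theorem}

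\begin{example}\label{ex:four}
Take $J=4$, $(t_1,t_2,t_3)=(1,2,3)$ and $m=4$, and divide all predictors by $x$:
\[
\bh_1^T=(1,x,x^4),\quad \bh_2^T=(x,x^3,x^5),\quad \bh_3^T=(x^2,x^5,x^6),\quad \bh_c^T=(x^2,x^3,x^4).
\]
Here $p=12$, $k_{\min}=3$ and $k_*=4$, but $\mm=5$. Indeed, given four settings, write $P(x)=\prod_{i=1}^4(x-x_i)=\sum_l b_lx^l$. The logits
\[
\eta_1=b_1P,\qquad \eta_2=b_2xP,\qquad \eta_3=b_3x^2P
\]
vanish at all four settings. They belong to the model, with $\boldsymbol\zeta^T=(b_1b_2,\,b_1b_3,\,b_2b_3)$. \hfill$\Box$
\end{example}

Replace each monomial in Theorem~\ref{thm:sharp} by a separate factor. This leaves the dimensions of all sums and intersections of $V_0,\ldots,V_q$ unchanged, but it brings $\mm$ down to $k_*$ by Theorem~\ref{thm:additive}. Hence, for $J\ge4$, no function of these dimensions equals $\mm$ on all monomial models. Nor can such a function locate $\mm$ in an interval shorter than $\lfloor(J-2)/2\rfloor$ on all of them.

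\begin{remark}
The gap persists when every logit has its own intercept. If $m>t_{q-1}+t_q-t_1$, the exponent $t_1+m$ lies in $A_1,\ldots,A_q$ and not in $A_0$. For $x>0$, dividing by $x^{t_1+m}$ gives a model with intercepts and the same gap. To avoid negative powers, one can instead add the exponent $0$ to $A_1,\ldots,A_q$. This raises $k_*$ by one and does not lower $\mm$, so the gap is at least $\lfloor(J-2)/2\rfloor-1$.
\end{remark}

\subsection{Computing the exact minimum}

Under (A), the exact value of $\mm$ can be found with probability one by checking ranks at random settings. One might still hope for a deterministic rule that uses the exponents themselves. The next result shows what such a rule would have to achieve.

\begin{theorem}\label{thm:hard}
Let $\bM$ be a square matrix whose entries are $0$, $\pm1$ or variables. One can construct in deterministic polynomial time an integer $m$ and a one-factor monomial model with nonnegative integer exponents such that $\mm\le m$ if and only if $\det\bM$ is not the zero polynomial.
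\end{theorem}

The number of categories in this construction grows with $\bM$. Deciding whether $\det\bM\equiv0$ is the problem of \citet{edm}. No deterministic polynomial-time algorithm for it is known; see \citet{ki} for the consequences of finding one.

\section{Minimally Supported Designs}\label{sec:designs}

Numerical searches for optimal designs often replace a continuous region by a grid. A moderate number of levels is enough to preserve $\mm$.

\begin{corollary}\label{cor:grid}
Suppose that $\cX$ has nonempty interior and that all predictors are polynomials of degree at most $g_l$ in $x_l$, $l=1,\ldots,d$. Then every product grid in $\cX$ with more than $(J-1)g_l$ levels of each factor $l$ contains a nonsingular design with $\mm$ settings.
\end{corollary}

\begin{proof}
Stack $\bX(\bx_1),\ldots,\bX(\bx_{\mm})$. Some $p\times p$ minor is a nonzero polynomial in the settings. It uses at most $q$ rows from each setting, so its degree in $x_{il}$ is at most $qg_l$. It therefore cannot vanish whenever all the $\bx_i$ lie on the grid.
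\end{proof}

\citet{bmy} showed that uniform allocation on a minimal support is D-optimal for non-proportional odds models with $p_1=\cdots=p_q$. Their argument applies whenever $p=q\,\mm$. In that case the stacked matrix is square, and \eqref{eq:F} gives $|\bF|\propto\prod_i n_i^{\,q}$. Corollary~\ref{cor:small} and Theorem~\ref{thm:additive} identify this case by the condition $p=qk_*$.

\medskip\noindent
{\bf Example~\ref{ex:main}.} ({\it continued}) With $k=2$ there are eight parameters, and the minimum is four settings rather than $k_{\min}=3$. Four suitable settings exist in any grid with three levels per factor. The D-optimal approximate design on such a support has equal weights, although the model has common predictors. \hfill$\Box$

\section{Discussion}\label{sec:discussion}

The minimum number of settings is now known exactly for three categories with analytic predictors, and for additive models with any number of categories. For the remaining analytic models it is known within $\lfloor(J-2)/2\rfloor$, and Theorems~\ref{thm:sharp} and~\ref{thm:hard} explain why an exact rule of the same kind should not be expected.

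Three questions remain. First, the models of Theorem~\ref{thm:sharp} omit some lower-order terms. We do not know whether $\mm=k_*$ when $A_1,\ldots,A_q$ and $A_0\cup\bigcap_{j\ge1}A_j$ are all closed under lowering exponents. Second, Theorem~\ref{thm:hard} says nothing about the complexity for a fixed $J\ge4$. Third, for factors with fewer levels than Corollary~\ref{cor:grid} requires, Lemma~\ref{lem:lower} still holds, but we have not proved an upper bound.

\appendix
\section{Proofs}

We repeatedly use the following fact. A nonzero analytic function on a connected open set vanishes only on a null set. Applying this to minors shows that, under (A), $\dim K_\Theta(\bx_1,\ldots,\bx_t)$ equals its minimum over $\cD^t$ for almost every (a.e.) tuple. Consequently $\rho(\Theta)$ and $\mm$ are the same for $\cX$ as for $\cD$, and we work on $\cD$. Moreover, $\mm\le t$ if and only if a.e.\ $t$-tuple is nonsingular, and otherwise every $t$-tuple is singular.

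\subsection{Proof of Theorem~\ref{thm:analytic}}

The lower bound is Lemma~\ref{lem:lower}, and the last assertion was just shown. For a subspace $\Theta$, let $m(\Theta)$ be the least number of settings for which $K_\Theta=\{\mathbf0\}$. Put $m=\mm$. Among the subspaces with $m(\Theta)=m$, choose $\Theta$ of smallest dimension, and write $\rho=\rho(\Theta)$.

Let $\kappa_t$ be the a.e.\ value of $\dim K_\Theta(\bx_1,\ldots,\bx_t)$, with $\kappa_0=\dim\Theta$, and let $\Delta_t=\kappa_{t-1}-\kappa_t$. Define
\[
L(\by;\bx_1,\ldots,\bx_{t-1})=\bX(\by)\,K_\Theta(\bx_1,\ldots,\bx_{t-1})\subset\R^q .
\]
By the rank--nullity theorem, this space has dimension $\Delta_t$ a.e. It can only shrink when a setting is added. Therefore
\[
\rho=\Delta_1\ge\Delta_2\ge\cdots\ge\Delta_m\ge1,\qquad \Delta_1+\cdots+\Delta_m=\dim\Theta .
\]

We claim that there is no $t<m$ with $\Delta_t=\Delta_{t+1}<\rho$. Suppose there is; then $t\ge2$. The space $L(\by;\bx_1,\ldots,\bx_t)$ lies in both $L(\by;\bx_1,\ldots,\bx_{t-1})$ and $L(\by;\bx_2,\ldots,\bx_t)$. All three have the same dimension a.e., so they coincide a.e. Applying this $t-1$ times along a sequence $\bx_1,\ldots,\bx_{2t-2}$ gives
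\[
L(\by;\bx_1,\ldots,\bx_{t-1})=L(\by;\bx_t,\ldots,\bx_{2t-2})\quad\text{a.e.}
\]
By Fubini's theorem we can fix $\bx_t,\ldots,\bx_{2t-2}$ so that the right-hand side, now written $L(\by)$, has two properties. It has dimension $\Delta_t$ for a.e.\ $\by$. Also, for a.e.\ $(\bx_1,\ldots,\bx_{t-1})$, it equals the left-hand side for a.e.\ $\by$. Consider the subspace
\[
\Theta'=\{\bth\in\Theta:\ \bX(\by)\bth\in L(\by)\text{ for a.e. }\by\}.
\]
By the first property, applied to a basis of $\Theta'$, we have $\dim\bX(\by)\Theta'\le\Delta_t<\rho$ a.e. Hence $\Theta'\ne\Theta$. By the second property, $K_\Theta(\bx_1,\ldots,\bx_{t-1})\subset\Theta'$ a.e. It follows that
\[
K_{\Theta'}(\bx_1,\ldots,\bx_{m-1})=K_\Theta(\bx_1,\ldots,\bx_{m-1})\ne\{\mathbf0\}\quad\text{a.e.}
\]
Thus $m(\Theta')=m$, contrary to the choice of $\Theta$. This proves the claim.

The claim says that $\Delta_t\ge\min\{\Delta_{t+1}+1,\rho\}$ for $t<m$. Hence $\Delta_{m+1-i}\ge\min\{i,\rho\}$, and
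\[
\dim\Theta\ \ge\ \sum_{i=1}^m\min\{i,\rho\}\ \ge\ m\rho-\frac{\rho(\rho-1)}2 .
\]
This is the upper bound in \eqref{eq:analytic}. The remaining assertions follow from $\rho\le J-1$ and the inequality $\lfloor u+(\rho-1)/2\rfloor\le\lceil u\rceil+\lfloor(\rho-1)/2\rfloor$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:monomial}}

We first describe monomial models by their coefficients. For an exponent $a$, let $E_a=\{j\in N:a\notin A_j\}$, which is nonempty by identifiability. For $\bw\in\R^q$, put $w_0=0$, and define
\[
W_a=\{\bw\in\R^q:\ w_i=w_j\text{ for all }i,j\in E_a\}.
\]
Since $\eta_j=f_j-f_0$, the logit vectors of the model are exactly the sums
\begin{equation}\label{eq:ties}
\bet(\bx)=\sum_a \bw_a\,\bx^a\quad\text{with}\quad\bw_a\in W_a .
\end{equation}
Conversely, any nonempty sets $E_a\subset N$, with $E_a=N$ for all but finitely many $a$, define an identifiable monomial model.

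Condition (A) holds with $\cD=\R^d$ or $\cD=(0,\infty)^d$. By Lemma~\ref{lem:lower} and Theorem~\ref{thm:analytic}, it is enough to show the following: if $\rho(\Theta)=r$, then $\dim\Theta\le p(\Pi)$ for some partition $\Pi$ with $r+1$ blocks.

\medskip\noindent\emph{Step 1: leading coefficients.}
Choose $v\in\R^d$ so that the numbers $v^Ta$ are distinct for $a\in\bigcup_jA_j$. Let $\Theta_a$ consist of the $\bth\in\Theta$ with $\bw_b(\bth)=\mathbf0$ whenever $v^Tb>v^Ta$, and let $Y_a=\{\bw_a(\bth):\bth\in\Theta_a\}\subset W_a$. The $\Theta_a$ form a filtration of $\Theta$ whose successive quotients are the $Y_a$. Hence $\dim\Theta=\sum_a\dim Y_a$.

Let $\bx(\tau)=(\tau^{v_1},\ldots,\tau^{v_d})\in\cD$. For $\bth\in\Theta_a$,
\[
\tau^{-v^Ta}\,\bX(\bx(\tau))\bth\longrightarrow\bw_a(\bth)\qquad\text{as }\tau\to\infty .
\]
So any $s$ linearly independent vectors from $\bigcup_aY_a$ force $\dim\bX(\bx(\tau))\Theta\ge s$ for large $\tau$. All the $Y_a$ therefore lie in one subspace $L\subset\R^q$ of dimension $r$, and
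\begin{equation}\label{eq:step1}
\dim\Theta\le\sum_a\dim(W_a\cap L).
\end{equation}

\noindent\emph{Step 2: a partition.}
Let $\phi_j$ be the functional $\bw\mapsto w_j$ on $L$, so that $\phi_0=0$. Choose a basis $\phi_{j_1},\ldots,\phi_{j_r}$ of the dual of $L$, and let $\Lambda_l=\spn\{\phi_{j_1},\ldots,\phi_{j_l}\}$, with $\Lambda_0=\{0\}$. The sets
\[
B_0=\{j:\phi_j=0\},\qquad B_l=\{j:\phi_j\in\Lambda_l\setminus\Lambda_{l-1}\},\quad l=1,\ldots,r,
\]
are nonempty and form a partition $\Pi$ of $N$.

Suppose that $E_a$ meets exactly $e$ blocks. Choose $i_1,\ldots,i_e\in E_a$ from these blocks, in increasing order of the block index. The functionals $\phi_{i_k}-\phi_{i_1}$, $k=2,\ldots,e$, first appear at different levels of the flag $(\Lambda_l)$, so they are linearly independent. They vanish on $W_a\cap L$. Thus
\[
\dim(W_a\cap L)\le r+1-e=\#\Bigl\{B\in\Pi:\ a\in\bigcap_{j\in B}A_j\Bigr\}.
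\]
Summing over $a$ and using \eqref{eq:step1} gives $\dim\Theta\le p(\Pi)$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:additive}}

By Lemma~\ref{lem:lower}, it suffices to find a nonsingular design with $k_*$ settings in $\cD=\prod_lI_l$. Adding the intercepts raises each $p(\Pi)$ by $|\Pi|-1$, and so raises $k_*$ by one. One extra setting at $(o_1,\ldots,o_d)$ forces all intercepts of a vector in $K_{\R^p}$ to vanish. We may therefore assume that there are no intercepts. Put $m=k_*$.

\medskip\noindent\emph{Step 1: dividing the settings among the components.}
Here $p_B$ is the sum of $\dim T_l$ over $l\in\bigcap_{j\in B}C_j$. Hence $p_B+p_{B'}\le p_{B\cup B'}+p_{B\cap B'}$ whenever $B\cap B'\ne\emptyset$. Write $m(B)=\sum_{j\in B}m_j$, and choose a maximal vector of nonnegative integers $(m_0,\ldots,m_q)$ subject to
\begin{equation}\label{eq:hall}
m(B)\le m-p_B\qquad\text{for all nonempty }B\subset N .
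\end{equation}
The zero vector is feasible, because $p_B\le\max_jp_j\le m$. Call $B$ tight if equality holds in \eqref{eq:hall}. By maximality, every $j$ lies in a tight set. If two tight sets $B$ and $B'$ meet, then
\[
m(B\cup B')=m(B)+m(B')-m(B\cap B')\ge m-p_B-p_{B'}+p_{B\cap B'}\ge m-p_{B\cup B'},
\]
so their union is tight. The maximal tight sets thus form a partition $\Pi$ of $N$. If $|\Pi|\ge2$, then $m(N)=|\Pi|\,m-p(\Pi)\ge m$ by \eqref{eq:kstar}. If $|\Pi|=1$, then $m(N)=m-p_N=m$. In view of \eqref{eq:hall}, $m(N)=m$ in both cases.

\medskip\noindent\emph{Step 2: choosing the settings.}
Take $m_i$ settings of type $i$ for each $i\in N$. In a setting of type $i$, the factors in $C_i$ are held at their reference levels and the other factors are free. We claim that, for each $j$, the free levels can be chosen so that the $m\times p_j$ evaluation matrix of $V_j$ has rank $p_j$.

We use the theorem of \citet{rado} in its deficiency form \citep[Section~11.2]{oxley}. If one vector is chosen from each of the nonempty sets $R_1,\ldots,R_m$ in a finite-dimensional space, the largest possible rank is
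\[
\min_{S\subset\{1,\ldots,m\}}\Bigl(m-|S|+\dim\spn\bigcup_{k\in S}R_k\Bigr).
\]
Let $R_k$ be the set of possible $k$th rows of the evaluation matrix. If the $k$th setting has type $i$, then $R_k$ spans the coordinates that belong to the factors in $C_j\setminus C_i$. This is seen by varying one free factor at a time, with the others at their reference levels. Let $S$ be nonempty, and let $B$ consist of $j$ and the types occurring in $S$. The span above then has dimension $p_j-p_B$, while $|S|\le m(B)\le m-p_B$. The expression being minimized is therefore at least $p_j$. For $S=\emptyset$ it equals $m\ge p_j$. This proves the claim.

By analyticity, almost every choice of the free levels works for all $j$ at once. Fix such a choice, and suppose that $f_0=\cdots=f_q$ at each of the $m$ settings. At a setting of type $i$ we have $f_i=0$, so all the $f_j$ vanish there. Each $f_j$ thus vanishes at all $m$ settings, and the claim gives $f_j=0$. \hfill$\Box$

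\subsection{Proof of Theorem~\ref{thm:sharp}}

The hypotheses place every sum $t_i+t_j$, $i<j$, in every interval $[t_l,t_l+m]$. Such a sum belongs to $A_l$ exactly when $l\notin\{i,j\}$. In particular, the model is identifiable.

We first compute $k_*$. Let $\Pi$ have blocks $B_0\ni0$ and $B_1,\ldots,B_r$. Put $s_l=|B_l|$ and $s=s_1+\cdots+s_r\le q$. The exponents counted by $p_{B_0}$ correspond to the pairs inside $B_1\cup\cdots\cup B_r$, so
\[
p_{B_0}=\binom s2\le\sum_{l=1}^r\left\{\binom{s_l}2+\frac{s_l(q-s_l)}2\right\}.
\]
For $l\ge1$, the intervals $[t_i,t_i+m]$ with $i\in B_l$ share at most $m+1-(s_l-1)$ integers. From these we must remove the sums of the pairs that meet $B_l$. Hence
\[
p_{B_l}\le m+1-(s_l-1)-\binom{s_l}2-s_l(q-s_l).
\]
Adding these bounds gives
\[
p(\Pi)\le\sum_{l=1}^r\left\{m+1-(s_l-1)-\frac{s_l(q-s_l)}2\right\}\le r\left(m+1-\frac{q-1}2\right),
\]
with equality for the partition into singletons. Thus $k_*=m+1-\lfloor(q-1)/2\rfloor$, and Theorem~\ref{thm:monomial} gives $\mm\le m+1$.

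Now take $m$ settings $x_1,\ldots,x_m$, and write $P(x)=\prod_k(x-x_k)=\sum_{l=0}^mb_lx^l$. Note that $t_q\le m$. Define
\[
f_0=-\sum_{i<j}b_{t_i}b_{t_j}x^{t_i+t_j},\qquad f_i=f_0+b_{t_i}x^{t_i}P(x),\quad i=1,\ldots,q .
\]
Then $f_0\in V_0$. The exponents of $f_i$ lie in $[t_i,t_i+m]$, and for $j\ne i$ its coefficient at $x^{t_i+t_j}$ is $-b_{t_i}b_{t_j}+b_{t_i}b_{t_j}=0$. So $f_i\in V_i$. All logits $f_i-f_0$ vanish at the $m$ settings, and this parameter is nonzero whenever $b_{t_1}\ne0$. Almost every $m$-tuple is therefore singular, and $\mm>m$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:hard}}

\noindent\emph{Step 1: conditions on affine functions.}
Name the variables of $\bM$ as $z_3,z_4,\ldots$. By adding auxiliary unknowns that are uniquely determined by $\mathbf v$, we can write $\bM\mathbf v=\mathbf0$ as polynomially many equations of the forms
\[
u=0,\qquad w=z_\alpha u,\qquad w=u+u' .
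\]
Let $r_1,r_2,r_3,\ldots$ be distinct numbers, and put $z_\alpha=(r_\alpha-r_1)/(r_2-r_1)$. Represent each unknown $u$ by an affine function $\ell_u$ of one variable, with $\ell_u(r_1)=0$ and $u=\ell_u(r_2)$. The first two forms become $\ell_u(r_2)=0$ and $\ell_w(r_2)=\ell_u(r_\alpha)$. For the third, introduce affine functions $\ell,\ell',\ell''$ subject to
\begin{gather*}
\ell(r_2)=0,\quad \ell(r_3)=\ell_u(r_2),\qquad
\ell'(r_1)=0,\quad \ell'(r_3)=\ell_{u'}(r_2),\\
\ell''(r_1)=\ell(r_1),\quad \ell''(r_2)=\ell'(r_2),\quad \ell''(r_3)=\ell_w(r_2).
\end{gather*}
The first six conditions determine the three functions and give $\ell''=\ell+\ell'$. The last then says that $w=u+u'$.

We obtain a system in affine functions $\ell_1,\ldots,\ell_S$ whose solution space is isomorphic to $\ker\bM(z)$. Each of its conditions reads
\begin{equation}\label{eq:cond}
\ell_\sigma(r_\alpha)=0\qquad\text{or}\qquad\ell_\sigma(r_\alpha)=\ell_{\sigma'}(r_{\alpha'}),\quad\sigma\ne\sigma' .
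\end{equation}
Assign to each condition of the second kind its own new index $\gamma$, and let all indices $\alpha$ and $\gamma$ lie in $\{1,\ldots,G\}$.

\medskip\noindent\emph{Step 2: the model.}
Put $R=2GS$, $m=4R$, $s_\sigma=R+2G\sigma$ and $g_\alpha=R+2\alpha$. The numbers $s_\sigma$ and $g_\alpha$ lie in $(R,2R]$. The exponents $[\sigma,\alpha]:=s_\sigma+g_\alpha$ are distinct and lie in $(2R,4R]$.

Each logit is given a window of exponents. For each $\sigma$, there is a \emph{main} logit with window $[s_\sigma,s_\sigma+m+1]$. For each condition of the second kind, there are three \emph{connecting} logits with windows $[o,o+m]$, where the offset $o$ is $s_\sigma$, $g_\gamma$ and $s_{\sigma'}$, respectively. Every window contains every exponent $[\sigma,\alpha]$. We specify the model through the sets $E_a$ in \eqref{eq:ties}.
\begin{itemize}
\item If $\ell_\sigma(r_\alpha)$ occurs in a condition, put the main logit $\sigma$ in $E_{[\sigma,\alpha]}$. If a condition sets this value to zero, also put $0$ in that set.
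\item For a condition of the second kind, consider the four exponents $[\sigma,\alpha]$, $[\sigma,\gamma]$, $[\sigma',\gamma]$, $[\sigma',\alpha']$, in this order. For $k=1,2,3$, put the $k$th connecting logit in the sets $E_a$ of the $k$th and $(k+1)$th exponents.
\item For every other exponent $a$, let $E_a$ consist of $0$ and the logits whose windows do not contain $a$.
\end{itemize}
The model has polynomial size. Its logits are the polynomials supported on their windows whose coefficients satisfy the equalities imposed by the first two rules.

\medskip\noindent\emph{Step 3: singular designs.}
Take $m$ distinct nonzero settings, and write $P(x)=\prod_k(x-x_k)=\sum_lb_lx^l$. For a.e.\ tuple, all the $b_l$ are nonzero and the ratios $r_\alpha=b_{g_\alpha-1}/b_{g_\alpha}$ are distinct. A main logit vanishes at all settings exactly when it has the form $x^{s_\sigma}(c+c'x)P$. A connecting logit does so exactly when it has the form $c\,x^oP$.

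Divide the coefficient of every logit at $[\sigma,\alpha]$ by $b_{s_\sigma}b_{g_\alpha}$; this does not affect the equalities. The main logit $\sigma$ then has the value $(c+c'r_\alpha)/b_{s_\sigma}$ at $[\sigma,\alpha]$. We call this $\ell_\sigma(r_\alpha)$, and $\ell_\sigma$ is an arbitrary affine function. A connecting logit with offset $s_\sigma$ has the same value $c/b_{s_\sigma}$ at all exponents $[\sigma,\cdot\,]$. One with offset $g_\gamma$ has the same value $c/b_{g_\gamma}$ at all exponents $[\,\cdot,\gamma]$. The equalities therefore determine the connecting logits from the main ones and impose exactly the conditions \eqref{eq:cond}. Hence $K_{\R^p}(x_1,\ldots,x_m)$ is isomorphic to $\ker\bM(z)$.

The coefficients $b_0,\ldots,b_{m-1}$ are algebraically independent functions of the settings. So are the $r_\alpha$, which use disjoint pairs of these coefficients, and so are the $z_\alpha$ with $\alpha\ge3$. Thus a.e.\ $m$-tuple is nonsingular if and only if $\det\bM\not\equiv0$. \hfill$\Box$

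\end{document}
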